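\documentclass[reqno,10pt]{amsart}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{parskip}
\usepackage{hyperref}
\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{prop}[theorem]{Proposition}
\newtheorem{lem}[theorem]{Lemma}
\newtheorem{cor}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{rmk}[theorem]{Remarks}
\def\R{\mathbb{R}}
\def\C{\mathbb{C}}
\def\B{\mathbb{B}}
\def\M{\mathsf{M}}
\def\p{\mathsf{p}}
\def\Rm{\mathrm{Rm}}
\def\D{\mathcal{D}}
\def\G{\mathcal{G}}
\def\cg{\mathsf{c}}
\def\ez{\mathbb{E}_0}
\def\ef{\mathbb{E}_1}

\begin{document}

\title[Temporal Regularity of Complete Ricci Flows]{Temporal Regularity of Complete Ricci Flows and the Optimality of Bounded Curvature}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
This article examines how far the temporal analyticity of the Ricci flow extends beyond compact manifolds. We bound all time derivatives of a complete solution in terms of the growth of its curvature. In every dimension $m\geq2$, each unbounded growth rate admits a complete solution that is nowhere analytic in time. On surfaces we find the optimal regularity class with no curvature hypothesis: the $k$-th time derivative is locally at most $(Ck/\log(k+1))^{2k}$.
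\end{abstract}
\maketitle

\section{\bf Introduction}

In this paper, we study how solutions of the Ricci flow
\begin{align*}
\partial_tg=-2\,\mathrm{Rc}(g)\quad\text{on }\M\times[0,T]
\end{align*}
depend on time. Y.~Shao \cite[Theorem~1.1]{Shao} characterized the analyticity of a function by its analytic dependence on localized translations, and deduced that Ricci flows on closed manifolds are analytic in time. The strongest result of this type is due to B.~Kotschwar \cite{KoTime}. It covers complete flows of bounded curvature, and it leaves open whether the curvature bound is optimal. We prove an estimate that applies to every complete flow, and we settle this question.

Let $K:[0,\infty)\to[1,\infty)$ be continuous and nondecreasing. We say that a flow has \emph{growth} $K$ if, for some $\p\in\M$ and $C>0$,
\begin{align*}
|\Rm|(x,t)\leq C\,K(d_t(\p,x))\quad\text{on }\M\times[0,T].
\end{align*}
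Our main result is the following.

\begin{theorem}\label{main}
Let $m\geq2$ and $T>0$.
\begin{itemize}
\item[(a)] Suppose that $g$ is a complete $m$-dimensional Ricci flow of growth $K$. On each compact subset of $\M\times(0,T]$ there is a constant $C$ such that
\begin{align*}
|\partial_t^kg|\leq (Ck)^k\inf_{r\geq1}\Big(K(r)+\frac{k}{r^2}\Big)^k,\qquad k\geq1.
\end{align*}
\item[(b)] If $K$ is unbounded, then there is a complete Ricci flow of growth $K$ on $\R^m\times[0,T]$ such that $t\mapsto g(x,t)$ is nowhere analytic for all $x$ in a dense $G_\delta$-set.
\end{itemize}
Thus all complete flows of growth $K$ are analytic in $t>0$ iff $K$ is bounded.
\end{theorem}

On surfaces no hypothesis other than completeness is needed, and the regularity class can be determined exactly.

\begin{theorem}\label{surf}
\begin{itemize}
\item[(a)] For every complete Ricci flow on a surface and each compact subset of $\M\times(0,T]$, there is a constant $C$ such that on this set
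\begin{align*}
|\partial_t^kg|\leq\Big(\frac{Ck}{\log(k+1)}\Big)^{2k},\qquad k\geq1.
\end{align*}
\item[(b)] Let $m\geq2$, and let $\varepsilon_k>0$ tend to $0$. There is a complete Ricci flow on $\R^m\times[0,T]$ for which the bounds $|\partial_t^kg|\leq(C\varepsilon_kk/\log(k+1))^{2k}$, $k\geq1$, hold on no nonempty open set, whatever the constant $C$.
\end{itemize}
\end{theorem}

Slow growth destroys analyticity, but it preserves unique continuation in time.

\begin{cor}\label{cor}
A complete flow of growth $(1+r)^\beta$ is of Gevrey order $1+\beta/(2+\beta)$ in $t>0$. If $\int_1^\infty dr/(rK(r))=\infty$, then two complete flows of growth $K$ that agree on an open set $\mathsf O$ at one time $t_0\in(0,T]$ agree on $\mathsf O\times[0,T]$.
\end{cor}

Analyticity in space goes back to S.~Bando \cite{Bando}, and it is a local property by \cite{KoLocal}. As noted in \cite{KoTime}, estimates of that kind yield only Gevrey order $2$ in time. The method of \cite{Shao} descends from the parameter trick of S.~Angenent \cite{Ang} and its localization in \cite{EPS}, while \cite{KoTime} uses Bernstein-type estimates. Backward uniqueness for complete flows of bounded curvature was proved in \cite{KoBack}. Corollary~\ref{cor} admits, for instance, logarithmic growth.

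We do not know whether the Gevrey order in Corollary~\ref{cor} is optimal. For unrestricted complete flows with $m\geq3$, a logarithmic gap remains between Theorem~\ref{surf}(b) and the bound $|\partial_t^kg|^{1/k}=o(k^2)$ given by Theorem~\ref{main}(a).

Our examples carry infinitely many thin tubes capped by cigars, a device used by G.~Giesen and P.~Topping \cite{GT13} to keep the curvature unbounded. For slowly growing $K$, a thin tube has to lie extremely far away, and the difficulty is to show that it still limits the radius of analyticity near $\p$. We do this in two steps. A complex parameter first replaces the near part of the surface by a rotationally symmetric one, at a cost independent of the tube. On the symmetric surface we then find linearized solutions of high angular frequency whose decay accelerates abruptly, which is incompatible with a fixed radius of analyticity.

Section~2 collects the prerequisites. Section~3 contains a local form of Theorem~\ref{main}(a), and Section~4 proves Theorem~\ref{surf}(a). In Section~5 we set up the gluing construction and the dependence on complex parameters. These are applied in Sections~6 and 7 to prove part (b) of the two theorems.

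\textbf{Assumptions on manifolds:} Manifolds are connected and have no boundary. Flows are smooth on the closed time interval, and a flow is complete if each $g(t)$ is. In that case the sets $\{(x,t):d_t(\p,x)\leq r\}$ are compact. Nothing is assumed about the injectivity radius.

\textbf{Notations:} The distance, balls, Laplacian and scalar curvature of $g(t)$ are $d_t$, $B_t(x,r)$, $\Delta_g$ and $R$, and $\Box:=\partial_t-\Delta_g$. Discs in $\C$ are written $\B(z,r)$, and $\Delta$ is the flat Laplacian. We write $f\sim h$ if $f/C\leq h\leq Cf$. Intervals have positive length.

\section{\bf Prerequisites on Ricci Flows and Holomorphic Functions}

On a surface the flow preserves the conformal class. The conformal factor $u$ relative to a flat metric satisfies
\begin{align}\label{log}
\partial_tu=\Delta\log u=-Ru.
\end{align}
A \emph{subsolution} satisfies $\partial_tu\leq\Delta\log u$. We use the following known facts.
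\begin{itemize}
\item[(P1)] \cite{Shi,CZ} A complete metric with $|\Rm|\leq L$ is the initial value of a unique complete flow of bounded curvature. It satisfies $|\Rm|\leq2L$ for a time $c(m)/L$, and it continues as long as the curvature is bounded. Initial bounds on all $\nabla^l\Rm$ persist. For any flow, a curvature bound on a parabolic ball gives interior bounds on all $\nabla^l\Rm$.
\item[(P2)] \cite[Theorem~2]{KoTime} A complete flow on $[0,T']$, $T'\leq T$, with $|\Rm|\leq L$ satisfies $|\partial_t^kg|\leq k!\,(C/t)^k$ for $k\geq1$, where $C=C(m,L,T)$.
\item[(P3)] \cite{Chen} A complete flow on a surface satisfies $R\geq-1/t$.
\item[(P4)] \cite[Lemma~8.3]{Per} For a complete flow, $\Box d_t(\p,\cdot)\geq-C$ in the barrier sense outside $B_t(\p,1)$. Here $C$ depends on $m$ and a curvature bound on this ball.
\item[(P5)] \cite{GT11,Top15} If $u,\tilde u$ are conformal flows on a Riemann surface, $u$ is complete and $u(0)\geq\tilde u(0)$, then $u\geq\tilde u$.
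\item[(P6)] Let $u\geq c>0$ solve \eqref{log} on $\B(0,2)\times[0,T']$, $T'\leq T$. Then $\log u$ and its derivatives are bounded on $\B(0,3/2)\times[0,T']$ in terms of $c$, $T$ and the $C^l$-norms of $\log u(0)$. Indeed, comparison with an expanding Poincar\'e metric bounds $u$ from above, and then the estimates of \cite{LSU} apply.
\end{itemize}
We need the two-constants theorem in the following form.

\begin{lem}\label{two}
Let $\D\subset\C$ be a domain, $E\subset\D$ a compact interval and $Q\subset\D$ compact. There is $\gamma\in(0,1)$ such that every bounded holomorphic map $F$ from $\D$ into a Banach space satisfies $\sup_Q\|F\|\leq(\sup_E\|F\|)^\gamma(\sup_\D\|F\|)^{1-\gamma}$.
\end{lem}

The next lemma is S.~Bernstein's classical argument on separate analyticity.

\begin{lem}\label{bern}
Let $\D\supset[0,1]$ be a domain, let $E\subset[0,1]$ and $I$ be compact intervals, and let $N\geq1$. There are a domain $\mathcal E\supset I$ and a constant $C$, depending only on these data, with the following property. Suppose that $W(\mu,\lambda,t)$ is continuous on $\D\times\B(0,1)\times I$, holomorphic in $(\mu,\lambda)$ and bounded by $M$, and that
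\begin{align*}
|\partial_t^kW|\leq MN^kk!\quad\text{on }E\times(-1,1)\times I,\qquad k\geq1.
\end{align*}
Then $\partial_\lambda W(0,0,\cdot)$ has a holomorphic extension to $\mathcal E$ bounded by $CM$.
\end{lem}

\begin{proof}
Take $I=[-1,1]$. The Chebyshev coefficients $a_k(\mu,\lambda)$ of $W(\mu,\lambda,\cdot)$ are holomorphic and bounded by $2M$. For $(\mu,\lambda)\in E\times(-1,1)$, the function $W(\mu,\lambda,\cdot)$ extends to the $1/(2N)$-neighborhood of $I$ with bound $2M$. Hence $|a_k|\leq4M\varrho^{-k}$ for these parameters, with $\varrho=\varrho(N)>1$. Lemma~\ref{two}, applied in $\mu$ and then in $\lambda$, gives $|a_k(0,\lambda)|\leq4M\varrho^{-\gamma k}$ for $|\lambda|\leq1/2$. Thus $|\partial_\lambda a_k(0,0)|\leq8M\varrho^{-\gamma k}$. The Chebyshev series of $\partial_\lambda W(0,0,\cdot)$ therefore converges uniformly in the ellipse with foci $\pm1$ whose semi-axes add up to $\varrho^{\gamma/2}$.
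\end{proof}

\section{\bf A Local Estimate for Time Derivatives}

\begin{theorem}\label{local}
Let $g(t)$, $t\in[t_0-1/L,t_0]$, be a possibly incomplete Ricci flow. Suppose that for each $t$ the ball $B_t(x,r)$ is relatively compact and $|\Rm|(\cdot,t)\leq L$ on it. Then
\begin{align*}
|\partial_t^kg|(x,t_0)\leq(Ck)^k\big(L+k/r^2\big)^k,\qquad k\geq1,\quad C=C(m).
\end{align*}
\end{theorem}

\begin{proof}
Replace $L$ by $L+C_0k/r^2$ and rescale. We may then assume that $L=1$, $t_0=0$ and $r^2\geq C_0k$, and we have to show $|\partial_t^kg|(x,0)\leq C^kk!$. Under the curvature bound, lengths change at most by the factor $e^{m-1}$. Hence
\begin{align*}
B_t(x,e^{-2m}r)\subset B_0(x,e^{-m}r)\subset B_t(x,r),\qquad t\in[-1,0].
\end{align*}
Put $\rho:=e^{-2m}r/2$. By (P1), $|\nabla^l\Rm|\leq C_l$ on each set $B_{t'}(x,\rho)\times[-1/2,0]$. We choose $C_0$ so that $\rho$ exceeds $\sqrt k$ and a large dimensional constant.

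(i) We restart the flow at a time $-\tau\in[-1/2,0)$ from a conformal completion, as in \cite{Hoch}. Let $d:=d_{-\tau}(x,\cdot)$. Averaging $d\circ\exp_y$ against a fixed radial bump function of small support gives a function $\tilde d(y)$ on $\{d<\rho-2\}$ with $|\tilde d-d|\leq1$ and $|\nabla^l\tilde d|\leq C_l$ for $l\geq1$. These bounds are computed after pulling back by the exponential map, so they do not involve the injectivity radius. Composing $\tilde d$ with a cut-off function, we obtain $\chi$ with values in $[0,1]$ and bounded derivatives, equal to $1$ on $\{d\leq\rho/2\}$ and supported in $\{d\leq\rho/2+3\}$.

Consider $\chi^{-2}g(-\tau)$ on the component of $\{\chi>0\}$ containing $x$. It is complete, because $\log\chi$ is proper and Lipschitz for it. In orthonormal frames, its curvature and the covariant derivatives of its curvature are polynomials in the $\nabla^i\chi$ and $\nabla^i\Rm$. If $\tau\leq\tau_0(m)$, then (P1) yields a complete flow $g^\tau$ on $[-\tau,0]$ with this initial value and with $|\nabla^l\Rm|\leq C_l$.

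(ii) We claim that
\begin{align}\label{gauss}
|g-g^\tau|(x,t)\leq Ce^{-c\rho^2/\tau},\qquad t\in[-\tau,0].
\end{align}
Let $\mathsf h,\mathsf A,\mathsf S$ be the differences of the metrics, connections and curvature tensors of $g$ and $g^\tau$, and put $\mathsf e:=|\mathsf h|^2+|\mathsf A|^2+|\mathsf S|^2$. On $\{d\leq\rho/2\}$ we have $\mathsf e\leq C$ and $\mathsf e(-\tau)=0$. By \cite[Section~1.1]{KoEnergy},
\begin{align*}
|\partial_t\mathsf h|+|\partial_t\mathsf A|\leq C(\sqrt{\mathsf e}+|\nabla\mathsf S|),\qquad
|\Box\mathsf S-\operatorname{div}\mathsf U|+|\mathsf U|\leq C\sqrt{\mathsf e}
\end{align*}
for some tensor $\mathsf U$. Let $\phi:=(e^{-\kappa d}-e^{-\kappa\rho/2})_+$ with $\kappa\geq1$, and let $V(\varrho)$ be the $g(-\tau)$-volume of $\{d<\varrho\}$. Integrating by parts and absorbing the terms with $\nabla\mathsf S$, we get
\begin{align*}
\frac d{dt}\int\mathsf e\phi^2\leq C\int\mathsf e(\phi^2+|\nabla\phi|^2)\leq C\kappa^2\int\mathsf e\phi^2+C\kappa^2e^{-\kappa\rho}V(\rho/2).
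\end{align*}
Volume comparison gives $V(\rho/2)\leq e^{C\rho}V(1)$. So the mean of $|\mathsf h|^2$ over $\{d<1\}$ is at most $C\exp(C\kappa^2\tau-\kappa(\rho-2)+C\rho)$. For $\kappa=\rho/(4C\tau)$ this is at most $Ce^{-c\rho^2/\tau}$. Since $|\nabla\mathsf h|\leq C$ and $V(\varepsilon)\geq c\varepsilon^mV(1)$ for $\varepsilon\leq1$, the same mean is at least $c|\mathsf h(x,t)|^{m+2}$. This proves \eqref{gauss}.

(iii) Put $\tau_j:=2^{-j}\tau_0$ and $F_j(t):=g^{\tau_{j+1}}(x,t)-g^{\tau_j}(x,t)$. By (P2), $F_j$ extends holomorphically to $\B(0,c\tau_j)$ with bound $C$. By \eqref{gauss}, $|F_j|\leq Ce^{-c2^jk}$ on the negative radius of this disc. Lemma~\ref{two}, rescaled, and Cauchy's estimate give
\begin{align*}
\sum_{j\geq0}|F_j^{(k)}(0)|\leq C^kk!\sum_{j\geq0}\big(2^je^{-c'2^j}\big)^k\leq C_1^kk!.
\end{align*}
Also $|\partial_t^kg^{\tau_0}|(x,0)\leq C^kk!$ by (P2). Finally, $\partial_t^kg^\tau$ and $\partial_t^kg$ agree at $(x,-\tau)$, and their time derivatives at $x$ are bounded independently of $\tau$. Hence $\partial_t^kg^{\tau_j}(x,0)\to\partial_t^kg(x,0)$, and the assertion follows by telescoping.
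\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(a) and Corollary~\ref{cor}]
Choose $r_0\geq1$ such that the projection of the compact set lies in every $B_t(\p,r_0/2)$. For $r\geq r_0$, apply Theorem~\ref{local} with radius $r/2$ and $L=CK(r)$, where $C$ is so large that $1/L\leq t$ on the compact set. The case $r<r_0$ follows from the case $r=r_0$.

The choice $r=k^{1/(2+\beta)}$ gives the Gevrey order. The choice $r=\sqrt k$ gives $|\partial_t^kg|\leq(CkK(\sqrt k))^k$, and the integral condition means that $\sum_k1/(kK(\sqrt k))=\infty$. The two flows have the same time derivatives on $\mathsf O\times\{t_0\}$. By the Denjoy--Carleman theorem they agree on $\mathsf O\times(0,T]$, and by continuity also at $t=0$.
\end{proof}

\section{\bf The Ricci Flow on Surfaces}

In this section $g$ is a complete flow on a surface and $d_t:=d_t(\p,\cdot)$. We show that exponential growth is automatic at positive times.

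\begin{lem}\label{max}
Let $0<t'<t''\leq T$ and $r,P\geq1$. Suppose that $G$ is smooth on $\{d_t\leq r+1,\ t\geq t'\}$ and that $\Box G\leq2\sqrt G\,|\nabla G|-G^2/2+P^2$ wherever $G>0$. Then $G\leq CP$ on $\{d_t\leq r,\ t\geq t''\}$, with $C$ independent of $r$, $P$ and $G$.
\end{lem}

\begin{proof}
Let $\phi$ be the square of a product of cut-off functions of $d_t-r$ and of $t$. We take it equal to $1$ on the smaller set and to $0$ on the parabolic boundary of the larger one. Then $|\nabla\phi|^2\leq C\phi$, and $\Box\phi\leq C$ in the barrier sense by (P4). At a positive maximum of $\phi G$ we have $\phi\nabla G=-G\nabla\phi$, and
\begin{align*}
0\leq\phi\,\Box(\phi G)\leq-\tfrac12(\phi G)^2+C(\phi G)^{3/2}+C\phi G+P^2.
\end{align*}
Hence $\phi G\leq CP$.
\end{proof}

The two quantities in the next proof are adapted from \cite{TY} and \cite{Ham88}, respectively.

\begin{prop}\label{expo}
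For each $t_1\in(0,T]$ there is $C$ such that $|R|\leq e^{C(1+d_t)}$ on $\M\times[t_1,T]$.
\end{prop}

\begin{proof}
Pass to the universal cover. The sphere is trivial, so let $\M$ be $\C$ or $\B(0,1)$, with $\p=0$ and $g=e^w|dz|^2$. Then $\partial_tw=\Delta_gw=-R$, and $R\geq-C$ for $t\geq t_1/4$ by (P3).

(i) The function $f:=\log(4|z|)$ is positive and harmonic for $|z|>1/4$. The $g(t)$-distance between the circles $|z|=1/4$ and $|z|=1/2$ is bounded below. The gradient estimate for positive harmonic functions \cite{CY} therefore gives
\begin{align*}
e^{-w/2}/|z|=|\nabla f|\leq Cf\qquad\text{for }|z|\geq1/2,\ t\geq t_1/4.
\end{align*}
Integration along geodesics yields $f\leq e^{C(1+d_t)}$. The displayed inequality then shows that $w\geq-e^{C(1+d_t)}$ for $t\geq t_1/4$.

(ii) Fix $r\geq1$. For a suitable $C$, the function $F:=w+e^{Cr}$ satisfies $F\geq1$ on $\{d_t\leq r+2,\ t\geq t_1/4\}$. Let $G:=|\nabla\log F|^2$. Then $\Box\log F=G$ and $\Delta_g\log F=-R/F-G\leq C-G$. Bochner's formula along the Ricci flow gives
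\begin{align*}
\Box G=2\langle\nabla\log F,\nabla G\rangle-2|\nabla^2\log F|^2\leq2\sqrt G\,|\nabla G|-G^2/2+C^2.
\end{align*}
By Lemma~\ref{max}, $G\leq C$ on $\{d_t\leq r+1,\ t\geq t_1/2\}$. Integrating from $\p$, we find that $F$, and hence $|\nabla w|$, is at most $e^{Cr}$ on this set.

(iii) We have $\Box R=R^2$ and $\Box|\nabla w|^2=-2|\nabla^2w|^2\leq-R^2$. Thus $H:=R+2|\nabla w|^2$ satisfies $\Box H\leq-R^2\leq-H^2/2+4|\nabla w|^4$. Lemma~\ref{max} gives $R\leq H\leq e^{Cr}$ on $\{d_t\leq r,\ t\geq t_1\}$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{surf}(a)]
Apply Theorem~\ref{main}(a) on $[t_1,T]$, for small $t_1$, with $K(r)=e^{Cr}$ and $r=1+(\log k)/(2C)$.
\end{proof}

\section{\bf Parameter-Dependent Flows on Cusped Planes}

It suffices to construct the examples for $m=2$, since we may take products with $\R^{m-2}$.

\subsection{\bf Definition and Basic Properties}
Cylindrical coordinates centered at $p\in\C$ are given by $x=p+e^{-s-i\vartheta}$, and we put $g_c:=ds^2+d\vartheta^2$. A \emph{cusped plane} is a smooth conformal metric $X$ on $\C$ minus finitely many punctures that equals $s^{-2}g_c$ near each puncture and near $\infty$. Here the coordinates are centered at the puncture, and at $0$ in the case of $\infty$. We call $X$ \emph{admissible} if its flow $X(t)$ from (P1) exists on $[0,T]$.

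Each point $q$ is the center of a conformal immersion of $\B(0,2)$, called a \emph{chart}, in which the logarithm of the conformal factor of $X$ and all its derivatives are bounded uniformly in $q$. In a cusp we take $z\mapsto s(q)+i\vartheta(q)+|s(q)|z/16$.

A \emph{barrier} for $X$ is a continuous family of conformal metrics $\underline X(t)\sim X$, $t\in[0,T]$, with $\underline X(0)\leq X$, which is locally a maximum of finitely many smooth subsolutions. The flow of an admissible metric is a barrier for it.

\begin{lem}\label{barrier}
If $X$ has a barrier, then $X$ is admissible and $X(t)\geq\underline X(t)$.
\end{lem}

\begin{proof}
Consider an interval $[0,T']$ on which $X(t)$ has bounded curvature. The function $z:=\log(\underline X(t)/X(t))$ is bounded, and $z(0)\leq0$. Each of its smooth pieces satisfies $\partial_tz\leq\Delta_{\underline X}z+R(1-e^{-z})$ where it attains the maximum. A function equal to $\log|s|$ in the cusps is proper and has bounded Laplacian. Hence the maximum principle applies, and $z\leq0$. By (P6) the curvature is bounded independently of $T'$, so the flow continues to $T$.
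\end{proof}

For every $a>0$, differentiation shows that
\begin{align}\label{sub}
a\,(e^{2t/a}+s^2)^{-1}g_c
\end{align}
is a subsolution. For small $a$ it is a barrier for a given cusped plane with exactly one puncture. We also fix a cusped plane $\Pi$ with punctures $0$ and $1$. A small multiple of the hyperbolic metric of $\C\setminus\{0,1\}$ is a barrier for $\Pi$. Lastly, we record the cigar solutions $\cg_{b,\ell}\,g_c$, which are smooth at $s=+\infty$:
\begin{align*}
\cg_{b,\ell}(s,t):=b\,\big(1+e^{2(s-\ell)+4t/b}\big)^{-1}.
\end{align*}

Let $p$ be a puncture of $X$, and let $Y$ be a cusped plane without punctures. Transplant $Y$ by the map $y=e^S(x-p)$. For some $s_0$ we then have $X=s^{-2}g_c$ for $s\geq s_0$ and $Y=(S-s)^{-2}g_c$ for $s\leq S-s_0$. Fix a smooth function $\beta(\sigma)\geq\max\{\sigma^{-2},(1-\sigma)^{-2}\}$ on $(0,1)$, with equality outside $(1/3,2/3)$. For large $S$, define the cusped plane
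\begin{align*}
X\#_SY:=\begin{cases}X,&s\leq s_0,\\ S^{-2}\beta(s/S)\,g_c,&s_0\leq s\leq S-s_0,\\ Y,&s\geq S-s_0.\end{cases}
\end{align*}
We use the charts of $X$ for $s\leq S/2$ and those of $Y$ otherwise.

\begin{lem}\label{glue}
Let $\underline X$, $\underline Y$ be barriers for $X$, $Y$. For $S\geq S_0(s_0,\underline X,\underline Y)$, the family equal to $\underline X$, $\max\{\underline X,\underline Y\}$ and $\underline Y$ on the three regions is a barrier for $X\#_SY$. The flow of $X\#_SY$ satisfies the bounds of (P6) in all charts, independently of $S$. In the charts centered in $\{s\leq S/2\}$, these bounds are also independent of $Y$.
\end{lem}

\begin{proof}
Near $s=s_0$ we have $\underline Y\leq CS^{-2}g_c<\underline X$. On $\{s\leq2S/3\}$ we have $X\#_SY\sim X\sim\underline X$ with constants independent of $Y$ and $S$. The same holds with the two sides interchanged. Now apply Lemma~\ref{barrier} and (P6).
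\end{proof}

Let $g_j$ and $g$ be complete conformal flows on domains $\Sigma_j,\Sigma\subset\C$, where each compact subset of $\Sigma$ lies in almost all $\Sigma_j$. We say that $g_j\to g$ \emph{boundedly} if all these flows have a common curvature bound and $g_j(0)\to g(0)$ in $C^\infty_{\rm loc}(\Sigma)$.

\begin{lem}\label{stab}
If $g_j\to g$ boundedly, then $g_j\to g$ in $C^\infty_{\rm loc}(\Sigma\times[0,T])$. If moreover $K$ is unbounded, $\p\in\Sigma$, and $g$ satisfies
\begin{align}\label{G}
|R|(x,t)<C_*K(d_t(\p,x))\quad\text{for all }(x,t),
\end{align}
then so does $g_j$ for large $j$.
\end{lem}

\begin{proof}
We have $g_j(t)\sim g_j(0)$ uniformly in $j$. By (P6), subsequences converge to complete flows starting at $g(0)$, and these equal $g$ by (P5). Choose $r$ such that $C_*K(r)$ exceeds the common curvature bound. Then \eqref{G} has to be checked only on the $g_j(t)$-balls of radius $r$ about $\p$. For large $j$ these lie in a fixed compact subset of $\Sigma$, and curvatures and distances converge uniformly on them.
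\end{proof}

\subsection{\bf Holomorphic Dependence}
Let $X$ be a cusped plane whose only puncture is $0$. Fix a rotationally symmetric cusped plane $X_0$ of the same kind. Then $X=e^\varphi X_0$ with $\varphi\in C_c^\infty(\C\setminus\{0\})$, and we put $X_\mu:=e^{\mu\varphi}X_0$. For $\mu\in[0,1]$ these metrics have a common barrier \eqref{sub}. The essential point of the next result is that $\D$ does not depend on $Y$.

\begin{prop}\label{hol}
There is a domain $\D\supset[0,1]$ with the following property. Let $Y$ be admissible and without punctures, and let $S$ be large. Then there is $\varepsilon>0$ such that, for each real $f\in C^\infty_c(\C)$ with $\|f\|_{C^3}\leq\varepsilon$ in the charts, equation \eqref{log} has a complex solution on $[0,T]$ with initial value
\begin{align*}
e^{\mu\varphi+\lambda f}(X_0\#_SY),\qquad(\mu,\lambda)\in\D\times\B(0,1).
\end{align*}
Its logarithm is holomorphic in $(\mu,\lambda)$, and bounded in the parabolic $C^{2+\alpha}$-norms of the charts independently of $S$ and $f$. For real parameters it is the flow from (P1).
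\end{prop}

\begin{proof}
Fix $\alpha\in(0,1)$ and $\mu_*\in[0,1]$, and let $g$ be the flow of $X_{\mu_*}\#_SY$. All estimates below are uniform in $\mu_*$. The family $e^vg$ solves \eqref{log} iff
\begin{align*}
\mathcal Lv:=\Box v-Rv=\mathcal N(v):=(e^{-v}-1)\Delta_gv+R(1-e^{-v}-v).
\end{align*}

(i) Choose a smooth nonincreasing weight $\omega(s)$, equal to $1$ for $s\leq S^{1/4}$ and to $S^{-1/2}$ for $s\geq S/4$, such that $|s\omega'|+|s^2\omega''|\leq C\omega$ with an absolute constant $C$. Let $|\cdot|_{j+\alpha,q}$ be the parabolic H\"older norm on $\B(0,1)\times[0,T]$ in the chart at $q$. Define complex Banach spaces by the norms
\begin{align*}
\|v\|_{\ef}:=\sup_q\omega(q)^{-2}|v|_{2+\alpha,q},\qquad\|F\|_{\ez}:=\sup_q\omega(q)^{-3}|F|_{\alpha,q}.
\end{align*}
We write $C_0$ for constants independent of $Y$ and $S$. We write $C(q)$ for constants bounded independently of $S$ and $q$, and bounded by $C_0$ when $s(q)\leq S/2$. Then $C(q)\omega(q)\leq C_0$ for large $S$. By Lemma~\ref{glue}, for $v,\tilde v$ in the unit ball of $\ef$,
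\begin{align*}
|\mathcal N(v)-\mathcal N(\tilde v)|_{\alpha,q}\leq C(q)\,\omega(q)^4(\|v\|_{\ef}+\|\tilde v\|_{\ef})\|v-\tilde v\|_{\ef}.
\end{align*}
So $\mathcal N$ maps this ball holomorphically into $\ez$, and its Lipschitz constant on the ball of radius $\delta$ is at most $C_0\delta$.

(ii) Let $\|F\|_{\ez}\leq1$, and let $v=\mathsf GF$ be the bounded solution of $\mathcal Lv=F$, $v(0)=0$. On $\{s\leq S/4\}$ we have $\mathcal L(e^{C_0t}\omega^3)\geq\omega^3$. On the remaining region $\omega^3=S^{-3/2}$. Hence, for a large $C_Y$ independent of $S$, the function
\begin{align*}
\Theta:=e^{C_0t}\omega^3+e^{C_Yt}S^{-3/2}
\end{align*}
satisfies $\mathcal L\Theta\geq\omega^3$ everywhere. The maximum principle, applied to real and imaginary parts, gives $|v|\leq2\Theta$. The local Schauder estimates now yield, for large $S$,
\begin{align*}
|v|_{2+\alpha,q}\leq C(q)\big(\omega(q)^3+e^{C_YT}S^{-3/2}\big)\leq C_0\,\omega(q)^2.
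\end{align*}
Thus $\mathsf G:\ez\to\ef$ has norm at most $C_0$.

(iii) The function $v_0:=(\mu-\mu_*)\varphi+\lambda f$ satisfies
\begin{align*}
\|v_0\|_{\ef}+\|\mathcal Lv_0\|_{\ez}\leq C_0|\mu-\mu_*|+C_{Y,S}\,\varepsilon.
\end{align*}
So there is $\eta>0$, independent of $Y$ and $S$, such that $v\mapsto v_0+\mathsf G(\mathcal N(v)-\mathcal Lv_0)$ is a contraction of a small ball in $\ef$ whenever $|\mu-\mu_*|<\eta$ and $\varepsilon$ is small. The fixed point is holomorphic in $(\mu,\lambda)$. For real parameters it is real and smooth, and it gives a complete flow of bounded curvature. By (P1) and the identity theorem, the solutions for different $\mu_*$ agree on overlaps. We let $\D$ be the $\eta$-neighborhood of $[0,1]$.
\end{proof}

\subsection{\bf A Category Argument}
Identify a flow $u|dz|^2$ on $\C$ with the element $\log u$ of the Fr\'echet space $C^\infty(\C\times[0,T])$. Let $\G$ consist of the flows of admissible cusped planes without punctures, and their pull-backs by complex affine maps. Fix positive numbers $M_k$. For a disc $U$, a compact interval $I\subset(0,T)$ and $N\geq1$, consider the condition
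\begin{align}\label{UIN}
|\partial_t^ku|\leq N^kM_k\quad\text{on }U\times I\text{ for all }k\geq1.
\end{align}
Replacing $|dz|^2$ by another conformal reference metric near $\bar U$ affects only $N$.

\begin{lem}\label{baire}
Let $\emptyset\neq\G'\subset\G$. Suppose that for all $U,I,N$ the flows in $\G'$ violating \eqref{UIN} are dense in $\G'$. Then the closure of $\G'$ contains a complete flow violating \eqref{UIN} for all $U,I,N$.
\end{lem}

\begin{proof}
Violation of \eqref{UIN} is an open condition, and countably many triples suffice. For each $n$, the condition that $\min_td_t(0,\partial\B(0,j))>n$ for some $j$ is open and holds on $\G$. These conditions together imply completeness. Now apply Baire's theorem in the closure of $\G'$.
\end{proof}

\section{\bf Failure of Analyticity}

In this section $M_k=k!$, and $X$, $X_\mu$, $\D$ are as in Section~5.2.

\begin{prop}\label{key}
Let $U,I,N$ be as above with $0\notin\bar U$, and let $E\subset[0,1]$ be a compact interval. There is an admissible $Y$ without punctures such that for all large $S$ one can find $\mu\in E$ and a real $f\in C_c^\infty(\{S<s<\infty\})$ with the following properties. The metric $e^f(X_\mu\#_SY)$ is admissible, the curvature of its flow is bounded independently of $S$, and this flow violates \eqref{UIN}.
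\end{prop}

\begin{proof}
Let $\mathcal E$ be given by Lemma~\ref{bern} for $\D,E,I,N$. Fix $t_1<t_*<t_2<t_3<t_4$ in the interior of $I$, and a closed disc $Q\subset\mathcal E$ centered at $t_1$. Let $\gamma$ be given by Lemma~\ref{two} for $\mathcal E$, $[t_3,t_4]$ and $Q$. Put $c_0:=\gamma(t_3-t_2)/2$ and fix
\begin{align}\label{A}
A>\max\{6,48T/c_0\}.
\end{align}
We choose $a>0$ small, then $S$ large, and finally we let a frequency $\nu$ tend to infinity.

(i) \emph{The surface $Y$.} Put $b:=Aa$, $\ell:=8T/a$ and $\ell':=\ell+2t_*/b$. With $y=e^{-\sigma-i\vartheta}$, let $Y=\upsilon(\sigma)g_c$, where $\upsilon$ is smooth, equals $\sigma^{-2}$ near $-\infty$, and satisfies
\begin{align*}
ae^{2\sigma}\leq\upsilon\leq a&\ \text{ on }(-\infty,0],&\upsilon=a&\ \text{ on }[0,\ell],\\
a\leq\upsilon\leq\cg_{b,\ell'}(\cdot,0)&\ \text{ on }[\ell,\ell+1],&\upsilon=\cg_{b,\ell'}(\cdot,0)&\ \text{ on }[\ell+1,\infty).
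\end{align*}
Thus a thin tube is followed by a thicker one, which will disappear near time $t_*$. The King--Rosenau solution
\begin{align*}
\mathsf r(\sigma,t):=\frac{a\sinh(\ell-4t/a)}{\cosh(2\sigma-\ell)+\cosh(\ell-4t/a)}
\end{align*}
satisfies $\mathsf r(\sigma,0)\leq a\min\{1,e^{\ell-|2\sigma-\ell|}\}\leq\upsilon$. On $\{\sigma\leq\ell/2\}$, replace $\mathsf rg_c$ by its maximum with a sufficiently small subsolution of the form \eqref{sub}. The result is a barrier for $Y$, so $Y$ is admissible.

(ii) \emph{The flow of the glued surface.} Let $g=u(s,t)g_c$ be the rotationally symmetric flow of $X_0\#_SY$, so that $\sigma=s-S$. We claim that there are $\delta,C_1>0$, independent of $a$ and $S$, and a compact interval $J\subset(S,\infty)$ of length at least $3\delta/b$, such that
\begin{align}
u&\geq b/3&&\text{on }J\times[0,t_1],\label{before}\\
u&\leq2a+C_1(1+s^2)^{-1}&&\text{on }\R\times[t_2,T].\label{after}
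\end{align}
Put $\sigma_+(t):=\ell'-(2+\delta)t/b$ and $\sigma_-(t):=\ell+\delta(1+2t)/b$. Fix $\delta\in(0,1)$ so small that $\sigma_+-\sigma_-\geq3\delta/b$ on $[0,t_1]$. Let
\begin{align*}
e_+:=e^{2(\sigma-\sigma_+)},\qquad e_-:=e^{-\delta(\sigma-\sigma_-)},\qquad\underline u:=b/(1+e_++e_-).
\end{align*}
Then
\begin{align*}
(1+e_++e_-)^2(\partial_\sigma^2\log\underline u-\partial_t\underline u)=2\delta e_++\delta^2e_--(2+\delta)^2e_+e_-.
\end{align*}
For small $a$ and $t\leq t_1$ this is nonnegative, because $\min\{e_+,e_-\}\leq e^{-\delta^2/b}$. Moreover $\underline u\leq a/2$ for $\sigma\leq\ell+1$, and $\underline u(\cdot,0)\leq\cg_{b,\ell'}(\cdot,0)$. At $\sigma=\ell/2$ we have $u\geq\mathsf r\geq a/2$ by Lemma~\ref{glue}. The metric $\underline ug_c$ is $C^2$ at $y=0$. So comparison on the closed disc $\{\sigma\geq\ell/2\}$ gives $u\geq\underline u$. This proves \eqref{before} with $J:=S+[\sigma_-(t_1),\sigma_+(t_1)]$.

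Comparison with the expanding hyperbolic metric of the annulus $\{|s'-s|<d\}$ shows that
\begin{align*}
u(s,t)\leq\sup_{|s'-s|<d}u(s',0)+\frac{\pi^2t}{2d^2}.
\end{align*}
Initially $u\leq a+C(1+s^2)^{-1}$ for $\sigma\leq\ell$, where $C$ depends only on $X_0$ and $\beta$. Taking $d=\min\{d_0,(1+|s|)/2\}$ with $d_0:=\sqrt{5T/a}$, we obtain the inequality in \eqref{after} for $\sigma\leq\ell-d_0$ and all $t$. In particular, $u\leq3a\leq b/2\leq\cg_{b,\ell'}$ at $\sigma=\ell/2$ if $S$ is large. Hence $u\leq\cg_{b,\ell'}(\sigma,t)$ on $\{\sigma\geq\ell/2\}$. For $\sigma\geq\ell-d_0$ and $t\geq t_2$, this gives $u\leq b\exp(2d_0-4(t_2-t_*)/b)\leq a$ if $a$ is small. This proves \eqref{after}.

(iii) \emph{Linearization.} Suppose that the assertion fails for some large $S$, which we now fix. From here on $C$ may depend on $a$ and $S$, but not on $\nu$. For real $h_0\in C_c^\infty(J)$ and $\nu\in\mathbb N$, consider the bounded solution of $\mathcal Lv=0$ with initial value $h_0(s)e^{i\nu\vartheta}$. By symmetry it has the form $h(s,t)e^{i\nu\vartheta}$, where $h$ is real and
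\begin{align}\label{mode}
\partial_t(uh)=\partial_s^2h-\nu^2h.
\end{align}
Its gradient is bounded, so $|h|+|\partial_sh|=O(\sqrt u)$. Note that $u$ is integrable in $s$ and tends to $0$ at $\pm\infty$, uniformly in $t$.

Apply Proposition~\ref{hol} to small multiples $f$ of $h_0\cos\nu\vartheta$ and $h_0\sin\nu\vartheta$. By assumption, \eqref{UIN} holds for all $(\mu,\lambda)\in E\times(-1,1)$. We apply Lemma~\ref{bern} to the conformal factor at each point of $U$. Let $U'$ be the range of $s$ on $U$. We find that $t\mapsto uh|_{U'}$ extends holomorphically to $\mathcal E$, and
\begin{align}\label{ext}
\sup_{U'\times\mathcal E}|uh|\leq C\|h_0e^{i\nu\vartheta}\|_{C^3}.
\end{align}
Let $\mathcal J$ be a compact interval containing $U'\cup J$. We apply Lemma~\ref{bern} again, with $\mu$ frozen at $0$ and with the derivative bounds supplied by (P2). This gives a disc $\B(t_1,\rho)\subset Q$, independent of $\nu$ and $h_0$, such that $u$, $1/u$ and $h$ are bounded and continuous on $\mathcal J\times\B(t_1,\rho)$ and holomorphic in $t$.

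(iv) \emph{Slow decay before $t_1$.} Let $n:=\lfloor\delta\nu/(2b)\rfloor$. Choose $s_1<\dots<s_n$ such that the intervals $(s_i-2/\nu,s_i+2/\nu)$ are disjoint and lie in $J$. Fix $\chi\in C_c^\infty((-2,2),[0,1])$ with $\chi=1$ on $[-\pi/2,\pi/2]$. Let $h_i$ solve \eqref{mode} with $h_i(s,0)=\chi(\nu(s-s_i))$.

Following Karlin and McGregor \cite{KM}, consider $\Phi(x,t):=\det(h_i(x_j,t))_{i,j}$ on the chamber $\{x\in\R^n:x_1<\dots<x_n\}$. It solves
\begin{align*}
\partial_t\Phi=\sum_j\big[u(x_j,t)^{-1}(\partial_{x_j}^2-\nu^2)+R(x_j,t)\big]\Phi.
\end{align*}
It vanishes on the walls and at infinity, and $\Phi(x,0)=\prod_jh_j(x_j,0)$. Hence $\Phi\geq0$. By \eqref{before}, the function $e^{-n(6\nu^2/b+C)t}\prod_j\cos\nu(x_j-s_j)$ is a subsolution of this equation on the box $|x_j-s_j|\leq\pi/(2\nu)$ for $t\leq t_1$. Therefore
\begin{align}\label{lower}
\det\big(h_i(s_j,t_1)\big)\geq\exp\big(-n(6T\nu^2/b+C)\big).
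\end{align}

(v) \emph{Fast decay after $t_2$.} Put $\Lambda:=\nu^2/(4a)$ and $q(h):=\int(|\partial_sh|^2+\nu^2h^2)\,ds$. Subdivide $\{|s|\leq\sqrt{C_1/a}\}$ into intervals $P$ with $|P|^2\sup_PC_1\Lambda(1+s^2)^{-1}\leq\pi^2$. This can be done with $n_1\leq C_2\nu a^{-1/2}\log(1/a)$ endpoints, where $C_2$ depends only on $C_1$. By \eqref{after} and Wirtinger's inequality,
\begin{align}\label{gap}
q(h)\geq\Lambda\int uh^2\,ds\quad\text{if $t\geq t_2$ and $h$ vanishes at these endpoints.}
\end{align}
We take $a$ so small, depending only on $\delta$, $A$ and $C_2$, that $n\geq4n_1$ for large $\nu$.

For $\xi\in\R^n$ let $h_\xi:=\sum\xi_ih_i$ and $G_t(\xi):=\int uh_\xi^2\,ds$. By \eqref{mode},
\begin{align}\label{energy}
\partial_tG_t(\xi)=-2q(h_\xi)+\int Ruh_\xi^2\,ds.
\end{align}
In particular $G_t(\xi)\leq C|\xi|^2$. Let $W$ be spanned by eigenvectors for the $2n_1$ largest eigenvalues of $G_{t_3}$. We use the trace formula for volume contraction, as in \cite{CFT}. Suppose that $G_{t_3}|_W$ is nondegenerate. Then so is $G_t|_W$ for $t\leq t_3$. By \eqref{gap}, the trace of $q$ relative to $G_t|_W$ is at least $n_1\Lambda$ for $t\in[t_2,t_3]$. Thus
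\begin{align*}
\partial_t\log\det G_t|_W\leq-2n_1(\Lambda-C)\quad\text{on }[t_2,t_3].
\end{align*}
It follows that the least eigenvalue of $G_{t_3}|_W$ is at most $Ce^{-\Lambda(t_3-t_2)}$, and this is trivial in the degenerate case. Together with \eqref{energy}, this gives
\begin{align*}
G_t(\xi)\leq Ce^{-\Lambda(t_3-t_2)}|\xi|^2\qquad\text{for }t\geq t_3,\ \xi\in W^\perp.
\end{align*}
We combine this with \eqref{ext} by means of Lemma~\ref{two}, and obtain
\begin{align}\label{small}
H(\xi):=\sup_{t\in\B(t_1,\rho)}\|h_\xi(\cdot,t)\|_{L^2(U')}\leq C\nu^3e^{-c_0\Lambda}|\xi|,\qquad\xi\in W^\perp.
\end{align}

(vi) \emph{Propagation from $U'$ to $J$.} Fix $s_*\in U'$ and put
\begin{align*}
\mathcal Vh(s,t):=\int_{s_*}^s(s-s')\big(\nu^2h+\partial_t(uh)\big)(s',t)\,ds'.
\end{align*}
By \eqref{mode}, $h^0:=h_\xi-\mathcal Vh_\xi$ is affine in $s$ for real $t$, and hence for complex $t$. Cauchy's estimate bounds its norm in $L^2(U')$ by $C\nu^2H(\xi)$ for $t\in\B(t_1,\rho/2)$. So $|h^0|\leq C\nu^2H(\xi)$ on $\Omega:=\mathcal J\times\B(t_1,\rho/2)$. Using Cauchy's estimate $j$ times, with a loss of radius $\rho/(2j)$ each time, we get
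\begin{align*}
\sup_{\mathcal J}|\mathcal V^jh(\cdot,t_1)|\leq\frac{|\mathcal J|^{2j}(\nu^2+Cj)^j}{(2j)!}\sup_\Omega|h|\qquad\text{for }h\in\{h^0,h_\xi\}.
\end{align*}
The sum of these factors over $j$ is at most $Ce^{C\nu}$. Hence $h_\xi=\sum_j\mathcal V^jh^0$ at $t_1$, and $|h_\xi(\cdot,t_1)|\leq Ce^{C\nu}H(\xi)$ on $J$.

Consider the linear map $\xi\mapsto(h_\xi(s_j,t_1))_j$. Its norm is at most $C\nu$. By \eqref{small}, its norm on $W^\perp$ is at most $Ce^{C\nu-c_0\Lambda}$. Since $\dim W^\perp\geq n/2$, its determinant is at most $(Ce^{C\nu-c_0\Lambda/2})^n$. We compare this with \eqref{lower} and let $\nu\to\infty$. The result is $c_0/(8a)\leq6T/b$, which contradicts \eqref{A}.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}(b)]
The set $\G$ is nonempty by step (i) above. Let $\G'$ consist of the flows in $\G$ that satisfy \eqref{G} with $\p=0$, where $C_*$ is so large that $\G'\neq\emptyset$. We verify the hypothesis of Lemma~\ref{baire}.

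Let $g\in\G'$ come from the cusped plane $Y_0$, and let $U,I,N$ be given. Call a flow \emph{close} if it satisfies \eqref{G} and lies in a prescribed open $C^l$-neighborhood of $g$ over a prescribed closed disc containing $\p$ and $\bar U$. Here flows are compared by means of the affine maps used in the gluing.

Glue $Y_0$ into the puncture $1$ of $\Pi$. By Lemmas~\ref{glue} and \ref{stab}, the flow of $X:=\Pi\#_{S'}Y_0$ is close for a large $S'$, which we fix. The only puncture of $X$ is $0$. By Lemma~\ref{stab}, the flow of $X_\mu$ is close for all $\mu$ in some interval $E=[\mu_0,1]$.

Now take the flows given by Proposition~\ref{key}, and let $S\to\infty$ along a sequence on which $\mu$ converges in $E$. They converge boundedly to a close flow, so they are close for large $S$. They belong to $\G'$ and violate \eqref{UIN}, as required.

Lemma~\ref{baire} yields a complete flow in the closure of $\G'$ that violates every condition \eqref{UIN}. It has growth $K$, because distances are upper semicontinuous under local convergence. For fixed $I$ and $N$, the set of $x$ with $|\partial_t^ku(x,\cdot)|\leq N^kk!$ on $I$ for all $k\geq1$ is closed and has empty interior. Outside a countable union of such sets, $u(x,\cdot)$ is nowhere analytic.
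\end{proof}

\begin{rmk}
(a) For the localized time translations $\varrho_\lambda(t)=t+\xi(t)\lambda$ of \cite{Shao} one has $\partial_\lambda^k\varrho_\lambda^*g=\xi^k\varrho_\lambda^*\partial_t^kg$. Theorems~\ref{main} and \ref{surf} therefore also describe how a complete flow depends on the translation parameter.

(b) The flow just constructed is a smooth pointed limit of complete flows of bounded curvature. Analyticity can thus be lost in such limits. Compare the conjecture on $\mathbb F$-limits in \cite{BD}.
\end{rmk}

\section{\bf Optimality of the Regularity Class on Surfaces}

The following proof uses a cusp that begins to contract at a prescribed time. Limits of this kind appear in \cite{Top11}.

\begin{proof}[Proof of Theorem~\ref{surf}(b)]
We apply Lemma~\ref{baire} with $\G'=\G$ and $M_k=(\varepsilon_kk/\log(k+1))^{2k}$. Let $g\in\G$ come from $Y_0$, let $U,I,N$ be given, and fix an interior point $t_0$ of $I$.

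(i) Use cylindrical coordinates centered at $0$, with $\Pi=s^{-2}g_c$ for $s\geq s_0$. Let $\chi$ be a cut-off function equal to $1$ on $(-\infty,0]$ and to $0$ on $[1,\infty)$. For small $b$ and $\ell:=2t_0/b$, put
\begin{align*}
\Pi_b:=\chi(s-b^{-3/4})\,\Pi+(1-\chi(s-s_0))\,\cg_{b,\ell}(s,0)\,g_c.
\end{align*}
This is a cusped plane whose only puncture is $1$. On $\{s\geq s_0\}$ it dominates $e^{-2s}g_c=|dx|^2$. So the $\Pi_b$ have a common barrier of the form \eqref{sub}, centered at $1$.

By Lemma~\ref{glue}, $\Pi_b\#_SY_0$ is admissible for large $S$, uniformly in $b$. Its flow dominates $Y_0(t)$ on sets that exhaust the plane of $Y_0$. By (P5) and (P6), these flows converge to $g$ as $S\to\infty$, uniformly in $b$. It thus suffices to show, for a fixed large $S$, that their conformal factors $u_b$ relative to $g_c$ do not satisfy \eqref{UIN} for all small $b$. Suppose that they do.

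(ii) Let $\bar ug_c$ be the flow of $\Pi\#_SY_0$, so that $\bar u\sim(1+s^2)^{-1}$. By the common barrier and (P6), the $u_b$ converge on $(\C\setminus\{0\})\times[0,T]$ along a sequence $b\to0$. The limit $u$ is a flow with $u(0)=\bar u(0)$. It satisfies \eqref{UIN}, and $u\leq\bar u$ by (P5).

Fix $t'<t_0$. Take $\bar u$ for $s\leq s_0+1$, take $\max\{\bar u,\cg_{b,\ell}\}$ for $s_0+1\leq s\leq b^{-3/4}$, and take $\cg_{b,\ell}$ beyond. For small $b$ this is a barrier for $\Pi_b\#_SY_0$ on $[0,t']$. Indeed, $\bar u>b$ near the first junction, and $\bar u\leq Cb^{3/2}<b/2\leq\cg_{b,\ell}$ near the second. Lemma~\ref{barrier} now shows that $u=\bar u$ for $t\leq t_0$.

(iii) The function $Z:=\int_0^t\log(\bar u/u)\,dt'$ is nonnegative and nondecreasing in $t$. It satisfies
\begin{align}\label{Z}
0\leq\Delta Z=\bar u-u\leq\bar u\min\{1,\partial_tZ\}.
\end{align}
Let $\langle\cdot\rangle$ denote the mean over $\vartheta$. Since $u_bg_c$ is smooth at $s=\infty$,
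\begin{align*}
0\leq\int_s^\infty\langle u_b(t)\rangle=\int_s^\infty\langle u_b(0)\rangle-2t-\int_0^t\partial_s\langle\log u_b\rangle\,dt'.
\end{align*}
For $s\geq s_0+1$, the first term on the right tends to $2t_0+1/s$ as $b\to0$. Also $|\partial_s\log\bar u|\leq C/s$ by (P6). Hence $\partial_s\langle Z\rangle\geq2(t-t_0)-C/s$. For small $\tau>0$ it follows that $\langle Z\rangle(s,t_0+\tau)\geq\tau s-C$.

By \eqref{Z}, Harnack's inequality on a disc of radius $s/2$ in the $(s,\vartheta)$-plane gives $\langle Z\rangle\leq C(1+\min_\vartheta Z)$ for large $s$. Therefore $Z\geq1$ on the circle $s=s_\tau:=C'/\tau$ for $t\geq t_0+\tau$, where $C'$ is a large constant.

Put $d:=1+\operatorname{arsinh}s_\tau-\operatorname{arsinh}s$. For the metric $\bar ug_c$, the gradient of $d$ has length comparable to $1$, and its Laplacian is bounded. Hence, for a large $\Gamma$ independent of $\tau$, the function $\exp(-\Gamma d^2/(t-t_0-\tau))$ is a subsolution of the heat equation of this flow on $\{s\leq s_\tau\}\times(t_0+\tau,t_0+2\tau]$. It is at most $1$, and it vanishes initially and at $s=-\infty$. By \eqref{Z}, $Z$ is a supersolution. For fixed $x\in U$ we conclude that
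\begin{align}\label{Zlow}
Z(x,t_0+2\tau)\geq\exp\big(-C_3\tau^{-1}\log^2\tau\big).
\end{align}

(iv) By (P2) and \eqref{UIN}, we have $|\partial_t^k(\bar u-u)(x,\cdot)|^{1/k}=o(k^2/\log^2k)$ uniformly on $I$. This function vanishes for $t\leq t_0$. So Taylor's formula gives
\begin{align*}
Z(x,t_0+2\tau)\leq C\sup_{[t_0,t_0+2\tau]}(\bar u-u)(x,\cdot)\leq C\big(\eta_k\tau k/\log^2k\big)^k
\end{align*}
with $\eta_k\to0$. Take $k=\lceil2C_3\tau^{-1}\log^2\tau\rceil$. Then $\tau k/\log^2k$ stays bounded as $\tau\to0$, so the right-hand side is at most $Ce^{-k}$ for small $\tau$. This contradicts \eqref{Zlow}.
\end{proof}

\end{document}
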